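\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\binf}{\partial_\infty M}
\newcommand{\bint}{\partial_0 M}
\newcommand{\gbar}{\overline g}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\hscal}{\widehat{\scal}}
\newcommand{\hH}{\widehat H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title[Apparent horizons without a sign condition]{The Lichnerowicz equation
with apparent horizons on an asymptotically hyperbolic manifold,
without a sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lichnerowicz equation on an asymptotically hyperbolic manifold
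whose inner boundary is to become an apparent horizon. Earlier existence
theorems require the normal component of the TT-tensor to have a favourable
sign or to be small. We show that the sign matters only at boundary points
where the tensor is rotationally symmetric about the normal. The equation is
therefore solvable for an open dense set of TT-tensors, of any size. A single
symmetric point can prevent existence. When the cosmological constant
vanishes, we also correct the known condition on the geometry of the boundary.
\end{abstract}

\maketitle

\noindent\textbf{Keywords}: asymptotically hyperbolic manifolds, Lichnerowicz
equation, marginally trapped surfaces, singular boundary conditions,
TT-tensors.

\section{Introduction}

This article concerns two restrictions in Gicquaud's construction \cite{G} of
asymptotically hyperbolic vacuum initial data with apparent horizons: a sign
condition on the TT-tensor and, in a limiting case, a condition on the
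conformal geometry of the boundary.

Let $(M^n,g)$, $n\ge3$, be asymptotically hyperbolic, with inner boundary
$\bint=\bigcup_i\sigma_i$ and outward normal $\nu$. Put $\kappa=\frac4{n-2}$.
The data are a constant $\tau$, a symmetric trace-free tensor $L$, and a sign
$\epsilon=\epsilon_i$ on each component $\sigma_i$, equal to $-1$ for a future
horizon and $+1$ for a past horizon. One looks for $\varphi>0$, tending to $1$
at infinity, such that
\begin{equation}\label{Lich}
\left\{\begin{aligned}
&-\tfrac{4(n-1)}{n-2}\Delta\varphi+\scal\,\varphi+n(n-1)\varphi^{\kappa+1}
  =|L|^2\varphi^{-\kappa-3}&&\text{on }M,\\
&\tfrac{2(n-1)}{n-2}\partial_\nu\varphi-H\varphi
  =\epsilon\left[L_{\nu\nu}\varphi^{-1-\frac\kappa2}
   -(n-1)\tau\varphi^{1+\frac\kappa2}\right]&&\text{on }\bint .
\end{aligned}\right.
\end{equation}
Theorem 1.2 of \cite{G} assumes $\epsilon L_{\nu\nu}\ge0$ on all of $\bint$.

Call $L$ \textbf{radial} at $z\in\bint$ if $L(z)$ is a multiple, possibly
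zero, of $\nu\otimes\nu-\frac1ng$. Set
\[
Z(L)=\overline{\{\epsilon L_{\nu\nu}<0\}}\cap
\{z\in\bint:\ L\text{ is radial at }z\}.
\]
For a component $\sigma$ with trace-free second fundamental form $\mathring S$,
put $W=\scal_\sigma-|\mathring S|^2$ and
\[
\mu(\sigma)=\int_\sigma W\quad(n=3),\qquad
\mu(\sigma)=\lambda_1\Bigl(-\tfrac{4(n-2)}{n-3}\Delta_\sigma+W\Bigr)
\quad(n\ge4),
\]
where $\lambda_1$ is the lowest eigenvalue. Our main result is the following
case of Theorem \ref{general}.

\begin{theorem}[Existence without a sign condition]\label{main}
Let $(M,g)$ be asymptotically hyperbolic of class $\cC^{l,\beta}$, and let
$k\ge2$, $0<\alpha<1$, $k+\alpha\le l+\beta$. Suppose that, for each $i$,
either $\epsilon_i\tau>-1$, or $\epsilon_i\tau=-1$ and $\mu(\sigma_i)>0$. Let
$L\in\cC^{k-1,\alpha}_0$ be any symmetric trace-free tensor with $|L|\to0$ at
infinity.
\begin{enumerate}
\item If $Z(L)=\emptyset$, then \eqref{Lich} has a solution
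$\varphi\in\cC^{k,\alpha}_0$, and all solutions lie between two positive
constants. If moreover $\scal+n(n-1)$ and $|L|^2$ belong to
$\cC^{k-2,\alpha}_\delta$ with $0\le\delta<n$, then
$\varphi-1\in\cC^{k,\alpha}_\delta$.
\item In general there is a bounded positive function
$\varphi\in\cC^{k,\alpha}_{\rm loc}(M\setminus Z(L))$, tending to $1$ at
infinity, which satisfies \eqref{Lich} outside $Z(L)$. If \eqref{Lich} has a
solution, then $\varphi$ extends to the largest one.
\end{enumerate}
\end{theorem}

The sign excluded in \cite{G} is of particular physical interest. When
$\tau=0$, a future horizon has negative ingoing expansion exactly when
$\epsilon L_{\nu\nu}<0$. This sign was treated by Maxwell \cite{Ma} on
asymptotically Euclidean manifolds, by Holst and Tsogtgerel \cite{HT} on
compact manifolds, and by Khuri and Kopi\'nski \cite{KK} on asymptotically
hyperbolic ones. Each of these results bounds the size of $L_{\nu\nu}$. The
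closest to ours, \cite[Theorem 1]{KK}, assumes $n=3$, $\tau=0$, constant
scalar curvature, $0\le-\epsilon L_{\nu\nu}\le H$, and an upper bound on $H$.
The difficulty of proving existence without control of the sign is pointed
out in \cite{DJK}.

Our proof uses the singular term of the interior equation to balance the
singular term of the boundary condition. The balance holds when
$|L_{\nu\nu}|<\sqrt{(n-1)/n}\,|L|$. Every trace-free tensor satisfies this
inequality except at its radial points, and in the last section we show that
a generic TT-tensor has none.

\begin{theorem}[Generic TT-tensors]\label{generic}
Let $(M,g)$ be asymptotically hyperbolic of class $\cC^\infty$, and let
$k\ge2$, $0<\alpha<1$, $0<\delta<n$. Among the TT-tensors in
$\cC^{k-1,\alpha}_\delta$, those which are nowhere radial form an open dense
set. The same holds in the nonempty affine subspace obtained by prescribing
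$L_{\nu\nu}\in\cC^{k-1,\alpha}(\bint)$ arbitrarily.
\end{theorem}

For $|\tau|<1$, therefore, every smooth asymptotically hyperbolic conformal
class and every function $L_{\nu\nu}$ are realised by vacuum initial data with
apparent horizon boundary. Neither hypothesis of Theorem \ref{main}(1) can be
dropped.

\begin{theorem}[Counterexamples]\label{sharp}
Let $n\ge3$.
\begin{enumerate}
\item Let $\sigma^{n-1}$ be closed and connected, and let $\gbar$ be a smooth
metric on $[0,1]\times\sigma$. Suppose that $\epsilon\tau<-1$, or that
$\epsilon\tau=-1$ and $\mu(\{0\}\times\sigma)<0$. If $d$ is small and $g$ is
an asymptotically hyperbolic metric on $[0,d)\times\sigma$ conformal to
$\gbar$, then \eqref{Lich} has no solution for any $L$ with
$\epsilon L_{\nu\nu}\ge0$.
\item There are a smooth asymptotically hyperbolic manifold and a smooth
TT-tensor $L$, with $|L|\to0$ at infinity and exactly one radial point, such
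that \eqref{Lich} has no solution when $\epsilon\tau\ge0$.
\end{enumerate}
\end{theorem}

For $\epsilon_i\tau=-1$, Theorem 1.2 of \cite{G} asks only that $\sigma_i$
have positive Yamabe invariant.\footnote{All statements and numbers quoted
from \cite{G} refer to the arXiv version.} This agrees with $\mu(\sigma_i)>0$
when $\sigma_i$ is umbilic. It is not sufficient in general: apply Theorem
\ref{sharp}(1), with $L=0$, to a round sphere for which
$\int|\mathring S|^2>\int\scal_\sigma$. The discrepancy comes from formula
(5.5) of \cite{G}, where $+|S|^2$ should be $-|S|^2$; compare \eqref{gauss}.
The toroidal counterexample of \cite{G} shows that $\mu\ge0$ is not sufficient
either. We do not classify the case $\mu=0$, and we make no uniqueness claim.

\section{Preliminaries}

\subsection{Manifolds and function spaces}

Let $\overline M$ be a smooth compact connected manifold whose boundary is the
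disjoint union of two nonempty closed hypersurfaces $\binf$ and $\bint$. Put
$M=\overline M\setminus\binf$, and let $\rho$ be a defining function of
$\binf$. The metric $g$ is \textbf{asymptotically hyperbolic} of class
$\cC^{l,\beta}$ if $\gbar=\rho^2g$ extends to a $\cC^{l,\beta}$ metric on
$\overline M$ with $|d\rho|_{\gbar}=1$ on $\binf$. Throughout,
\[
m=n-1,\qquad a=\frac{4m}{n-2},\qquad p=\frac{2n}m\in(2,3].
\]
At infinity $\scal\to-nm$ and
$\Delta\rho^\delta=(\delta(\delta-m)+o(1))\rho^\delta$. We use the weighted
spaces $\cC^{k,\alpha}_\delta=\rho^\delta\cC^{k,\alpha}_0$ and
$W^{k,q}_\delta=\rho^\delta W^{k,q}_0$ of \cite{G,Lee}, with $k,\alpha$ as in
Theorem \ref{main}. We write $N=-\nu$ for the normal pointing into $M$. The
second fundamental form of $\bint$ is $S=\nabla N$, and $H$ is its trace.

\subsection{Three forms of the equation}

To include the prescribed scalar curvature problem, we consider
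\begin{align}
-a\Delta\varphi+\scal\,\varphi
 &=\hscal\,\varphi^{\kappa+1}+A\varphi^{-\kappa-3}&&\text{on }M,\label{int}\\
\tfrac a2\partial_N\varphi+H\varphi
 &=\hH\varphi^{1+\frac\kappa2}+b\,\varphi^{-1-\frac\kappa2}
 &&\text{on }\bint.\label{bd}
\end{align}
Here $\hH,b\in\cC^{k-1,\alpha}(\bint)$ and $\hscal,A\in\cC^{k-2,\alpha}_0$. We
assume $\hscal<0\le A$, and that $\hscal\to-nm$ and $A\to0$ at infinity. Set
\[
w=\sqrt{\frac{mA}n},\qquad c=\sqrt{\frac{-\hscal}{nm}}.
\]
A \textbf{solution} is a positive $\cC^2$ function on $M$ which satisfies
\eqref{int}--\eqref{bd} and tends to $1$ at infinity.

Put $u=\varphi^{2m/(n-2)}$ and $v=\varphi^{-2/(n-2)}$. The left side of
\eqref{int} minus its right side, multiplied by $\varphi^{\kappa+3}$ or by
$\varphi^{-\kappa-1}$, equals respectively
\begin{align*}
\cE(u)&=-2u\Delta u+\tfrac nm|\nabla u|^2-A+\scal\,u^2-\hscal\,u^p,\\
\cF(v)&=2mv\Delta v-nm|\nabla v|^2+\scal\,v^2-\hscal-Av^{2n}.
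\end{align*}
Condition \eqref{bd} reads $\cB(\varphi)=b$, where
\begin{equation}\label{B}
\begin{split}
\cB(\varphi)&=\varphi^{1+\frac\kappa2}\bigl(\tfrac a2\partial_N\varphi
   +H\varphi-\hH\varphi^{1+\frac\kappa2}\bigr)\\
 &=\partial_Nu+Hu-\hH u^{n/m}
  =v^{-n}\bigl(-m\partial_Nv+Hv-\hH\bigr).
\end{split}
\end{equation}
A positive function $\varphi$ is a \textbf{subsolution} of \eqref{int} if
$\cE(u)\le0$, or equivalently $\cF(v)\le0$. It is a subsolution of
\eqref{int}--\eqref{bd} if also $\cB(\varphi)\ge b$. Supersolutions satisfy
the reverse inequalities. We allow $\cC^1$ functions which are $\cC^2$ up to
each side of a hypersurface. All these conditions are preserved by the
conformal change
\begin{equation}\label{cov}
(g,v,A,b)\longmapsto
(e^{2\omega}g,\ e^\omega v,\ e^{-2n\omega}A,\ e^{-n\omega}b).
\end{equation}

\subsection{The monotonicity method}

We use the following results of \cite{G}. The first adapts the barrier method
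of \cite{Ma}.

\begin{prop}[{\cite[Proposition 2.1, Theorem 3.1, Lemma 3.2]{G}}]
\label{known}\leavevmode
\begin{enumerate}
\item Let $\varphi_-\le\varphi_+$ be a subsolution and a supersolution of
\eqref{int}--\eqref{bd}, positive and continuous on $\overline M$. Then some
$\varphi\in\cC^{k,\alpha}_0$ between them satisfies \eqref{int}--\eqref{bd}.
The same holds with \eqref{bd} replaced by
$\varphi=h\in\cC^{k,\alpha}(\bint)$, if $\varphi_-\le h\le\varphi_+$ on
$\bint$.
\item If $A=0$ and $0<h\in\cC^{k,\alpha}(\bint)$, some positive
$\varphi\in\cC^{k,\alpha}_0$ satisfies \eqref{int}, equals $h$ on $\bint$, and
tends to $1$ at infinity.
\item If $f\in\cC^2(M)$ is bounded, there are points $z_j\to\binf$ with
$f(z_j)\to\limsup_{\binf}f$ and $\limsup_j\Delta f(z_j)\le0$.
\end{enumerate}
\end{prop}

The function in (1) is obtained by monotone iteration from $\varphi_+$. As
usual, it is therefore the largest solution below $\varphi_+$.

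We also use an elementary remark. Suppose that a function is $\cC^2$ up to one
side of a hypersurface and has a maximum at a point of that hypersurface where
its gradient vanishes. Its Hessian there is then nonpositive on a half-space
of directions, hence in all directions.

\begin{lemma}[Comparison]\label{comp}
Let $\psi$ be a subsolution and $\varphi$ a supersolution of \eqref{int} on an
open subset of $\mathring M$. Then $\psi/\varphi$ has no local maximum greater
than $1$. In particular, suppose that both are defined on $M$, that
$\psi\le\varphi$ on $\bint$, and that $\limsup_{\binf}\psi/\varphi\le1$. Then
$\psi\le\varphi$ on $M$, and $\cB(\psi)\le\cB(\varphi)$ at each point of
$\bint$ where $\psi=\varphi$.
\end{lemma}

\begin{proof}
At a local maximum of $\psi/\varphi$ we have
$\Delta\psi/\psi\le\Delta\varphi/\varphi$, so
\[
-\hscal\,\psi^\kappa-A\psi^{-\kappa-4}\le
-\hscal\,\varphi^\kappa-A\varphi^{-\kappa-4}.
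\]
The function $t\mapsto-\hscal\,t^\kappa-At^{-\kappa-4}$ is strictly
increasing, so $\psi\le\varphi$ there. At a boundary point of contact,
$\partial_N\psi\le\partial_N\varphi$.
\end{proof}

\begin{lemma}[Behaviour at infinity]\label{infty}
Suppose that, near $\binf$, $\varphi$ satisfies \eqref{int} and lies between
two positive constants. Then $\varphi\to1$. If $\scal-\hscal$ and $A$ belong to
$\cC^{k-2,\alpha}_\delta$ with $0\le\delta<n$, then
$\varphi-1\in\cC^{k,\alpha}_\delta$ near $\binf$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{known}(3) to $\pm\varphi$, cut off away from infinity.
The upper and lower limits $t_\pm>0$ of $\varphi$ satisfy
$t_+^{\kappa+1}\le t_+$ and $t_-^{\kappa+1}\ge t_-$, so both equal $1$.
Interior estimates give $\varphi\in\cC^{k,\alpha}_0$ near infinity. Write
\eqref{int} as
\[
(-a\Delta+Q)(\varphi-1)=\hscal-\scal+A,
\]
where $Q\in\cC^{k-2,\alpha}_0$ tends to $nm\kappa=an$. For $0<\delta<n$,
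\[
(-a\Delta+Q)\rho^\delta=a\bigl((\delta+1)(n-\delta)+o(1)\bigr)\rho^\delta .
\]
The maximum principle gives $|\varphi-1|\le C\rho^\delta$ near infinity, and
the Schauder estimates complete the proof.
\end{proof}

\section{The constraint equations with apparent horizons}\label{constraints}

Let $L$ be a TT-tensor, that is, a symmetric trace-free and divergence-free
tensor. If $\varphi$ solves \eqref{Lich}, then
$\widehat g=\varphi^\kappa g$ and $\widehat K=\varphi^{-2}L+\tau\widehat g$
solve the vacuum constraint equations with cosmological constant
$\Lambda_c=\frac12nm(\tau^2-1)$. The boundary condition says that the outgoing
future or past null expansion of $\sigma_i$ vanishes. This is the meaning of
``apparent horizon'' here, as in \cite[Section 4]{G} and \cite{Ma}.

Problem \eqref{Lich} is \eqref{int}--\eqref{bd} with
\[
\hscal=-nm,\qquad A=|L|^2,\qquad\hH=m\epsilon\tau,\qquad
b=-\epsilon L_{\nu\nu}.
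\]
Along $\bint$ we have the orthogonal decomposition
\begin{equation}\label{decomp}
L=\tfrac nmL_{\nu\nu}\bigl(\nu\otimes\nu-\tfrac1ng\bigr)+L^\circ,
\qquad |L|^2=\tfrac nmL_{\nu\nu}^2+|L^\circ|^2 .
\end{equation}
Hence $|b|\le w$, with equality exactly at the radial points, and $Z(L)$ is
the closed set
\begin{equation}\label{Z}
Z=\supp b^+\cap\{b=w\},\qquad b^+=\max\{b,0\}.
\end{equation}

\section{Solving the Lichnerowicz equation}

We assume that $b\le w$ on $\bint$ and that each component $\sigma$ satisfies
one of the following conditions.
\begin{itemize}
\item[(a)] $\hH>-mc$ on $\sigma$.
\item[(b)] $\mu(\sigma)>0$, and for some constant $c_\sigma>0$ we have
$c\ge c_\sigma$ near $\sigma$ and $\hH\ge-mc_\sigma$ on $\sigma$.
\end{itemize}
By Section \ref{constraints}, these hold under the hypotheses of Theorem
\ref{main}, with $c=1$.

\subsection{Construction of subsolutions}

As in \cite[Lemma 5.1]{G}, we start from Dirichlet problems with small
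boundary values. The difference is that we keep the singular term.

Let $h\in\cC^{k,\alpha}(\bint)$ with $0<h\le1$. The function given by
Proposition \ref{known}(2) is a subsolution of \eqref{int}. A large constant
$\Lambda$, independent of $h$, is a supersolution, and it lies above this
subsolution by Lemma \ref{comp}. We obtain a function $\varphi_h\le\Lambda$ in
$\cC^{k,\alpha}_0$ which satisfies \eqref{int}, equals $h$ on $\bint$, and
tends to $1$.

We need a lower bound that survives as $h\to0$. For small $\rho_0$, on
$\{\rho<\rho_0\}$ we have $\Delta\rho\le0$ and
$\scal\le\hscal\,\rho_0^\kappa$. So $\rho_0-\rho$ is a subsolution of
\eqref{int} there, and Lemma \ref{comp} gives $\varphi_h\ge\rho_0-\rho$.

Let $\Omega$ be the compact connected domain $\{\rho\ge\rho_0/2\}$. Since
$\varphi_h\le\Lambda$, there is $K>0$, independent of $h$, with
$(-\Delta+K)\varphi_h\ge0$. Let $\zeta$ and $\zeta_h$ be annihilated by
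$-\Delta+K$ on $\Omega$. Their values are $0$ and $h$ respectively on $\bint$,
and $\rho_0/2$ and $0$ on $\{\rho=\rho_0/2\}$. The maximum principle gives
\begin{equation}\label{lower}
\varphi_h\ge\zeta+\zeta_h\ \text{ on }\Omega,\qquad
\varphi_h\ge\rho_0/2\ \text{ on }M\setminus\Omega .
\end{equation}

The next proposition is the main step. Solutions of singular Dirichlet
problems are known to vanish like a power of the distance \cite{CRT}, which
here corresponds to linear growth of $u$. We need the sharp lower bound for
the slope, at the boundary itself and for positive boundary values.

\begin{prop}\label{slope}
For every $\eta>0$ there is $t_0>0$ such that, if $h>0$ and
$\|h\|_{\cC^{2,\alpha}}\le t_0$, then
\[
\cB(\varphi_h)>\max\{0,\,w-\eta\}\qquad\text{on }\bint .
\]
\end{prop}

\begin{proof}
Hopf's lemma gives $\min_{\bint}\partial_N\zeta>0$, and the Schauder estimates
give $|\partial_N\zeta_h|\le C\|h\|_{\cC^{2,\alpha}}$. The first inequality in
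\eqref{lower} is an equality on $\bint$. So $\partial_N\varphi_h$ is bounded
below by a fixed positive constant when $t_0$ is small. The first expression
in \eqref{B} then shows that $\cB(\varphi_h)>0$ for small $t_0$.

It remains to consider a point $z\in\bint$ with $w(z)>\eta$. Put
$\lambda=w(z)-\eta/2$ and $u=\varphi_h^{2m/(n-2)}$. Choose coordinates
$(x,y)\in[0,\infty)\times\mathbb R^m$ centred at $z$, with $\bint=\{x=0\}$ and
$g_{ij}(z)=\delta_{ij}$. They can be obtained from a finite atlas by affine
changes, so the size of the chart and all constants below are independent
of $z$.

Let $0<d<\eta$ be small and put $q(y)=u(0,y)$. Since $2m/(n-2)>2$, we have
$\|q\|_{\cC^2}\le d^2$ once $t_0$ is small in terms of $d$. Define
\[
U=q(y)+\lambda x\Bigl(1-\frac xd\Bigr)-|y|^2,\qquad
D=\{U\ge0\},\qquad\xi=\frac xd .
\]
On $D$ we have $0\le U\le d^2+\lambda d\,\xi(1-\xi)-|y|^2$. Therefore
\[
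\lambda\xi(1-\xi)\ge-d,\qquad\xi\le2,\qquad|y|=O(\sqrt d),\qquad U=O(d).
\]
In particular $D$ is compact in the chart, and
$g_{ij}=\delta_{ij}+O(\sqrt d)$ on $D$. It follows that
\[
|\nabla U|^2=\lambda^2(1-2\xi)^2+O(\sqrt d),\qquad
\Delta U=-\frac{2\lambda}d+O(d^{-1/2}).
\]
Using $(1-2\xi)^2=1-4\xi(1-\xi)$, we obtain
\begin{align*}
-2U\Delta U+\tfrac nm|\nabla U|^2
&\le4\lambda^2\xi(1-\xi)+\tfrac nm\lambda^2(1-2\xi)^2+O(\sqrt d)\\
&=\tfrac nm\lambda^2-\tfrac4m\lambda^2\xi(1-\xi)+O(\sqrt d)\\
&\le\tfrac nm\lambda^2+O(\sqrt d).
\end{align*}
On the other hand,
$A(z)-\frac nm\lambda^2=\frac nm(w(z)^2-\lambda^2)\ge\eta^2/2$. Since $A$ is
uniformly continuous near $\bint$, we can fix $d$, independently of $z$, so
that $\cE(U)<0$ on $D$.

On $\partial D$, either $U=0$, or $x=0$ and $U\le q=u$. Lemma \ref{comp} gives
$U\le u$ on $D$. Equality holds at $z$, so $\partial_Nu(z)\ge\lambda$. After
decreasing $t_0$, we have $|Hu-\hH u^{n/m}|<\eta/2$ on $\bint$. The second
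expression in \eqref{B} now gives $\cB(\varphi_h)(z)>w(z)-\eta$.
\end{proof}

\subsection{Construction of a supersolution}

In case (b) we first choose a convenient conformal metric. The lemma below
follows \cite[Lemma 5.2]{G}, with $\scal_\sigma$ replaced by $W$. Modified
scalar curvatures of this kind are used in the same way in \cite{GL}.

\begin{lemma}\label{gauge}
Let $\sigma$ be a component of $\bint$ and $r$ the distance to $\sigma$. A
conformal change supported near $\sigma$ can achieve $H=0$ on $\sigma$,
together with either of the following:
\begin{enumerate}
\item $\scal=-1$ on $\sigma$, and $\Delta r=O(r)$;
\item if $\mu(\sigma)\ne0$: $\scal$ has the strict sign of $\mu(\sigma)$ on
$\sigma$, and $\Delta r=o(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g'=e^{2\omega}g$ we have
\begin{align*}
W'&=e^{-2\omega}\bigl(W-2(n-2)\Delta_\sigma\omega
   -(n-2)(n-3)|\nabla_\sigma\omega|^2\bigr),\\
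H'&=e^{-\omega}(H+m\partial_N\omega),\\
\scal'&=e^{-2\omega}\bigl(\scal-2m\Delta\omega-m(n-2)|\nabla\omega|^2\bigr).
\end{align*}
Choose $\omega|_\sigma$ so that $W'$ has the sign of $\mu(\sigma)$. For $n=3$,
solve $2\Delta_\sigma\omega=W-\mu(\sigma)/|\sigma|$. For $n\ge4$, take
$e^{(n-3)\omega/2}$ to be a positive first eigenfunction. Next choose
$\partial_N\omega$ so that $H'=0$. Finally choose $\nabla^2\omega(N,N)$ so
that, on $\sigma$, $\scal'=-1$ in case (1) and $\scal'=W'$ in case (2). These
three functions are of class $\cC^{2,\alpha}$, $\cC^{1,\alpha}$ and
$\cC^{0,\alpha}$. By the Whitney extension theorem they are realised by some
$\omega\in\cC^{2,\alpha}$ supported near $\sigma$.

Drop the primes. Since the metric is $\cC^2$, so is $r$ near $\sigma$, and
$\Delta r$ is the mean curvature $H_r$ of its level sets. The Riccati equation
$\partial_rH_r=-|S_r|^2-\mathrm{Ric}(\nabla r,\nabla r)$ has a continuous
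right side. Combined with the Gauss equation, it gives on $\sigma$
\begin{equation}\label{gauss}
\scal=\scal_\sigma-|S|^2-H^2-2\partial_rH_r=W-2\partial_rH_r .
\end{equation}
Thus $\Delta r=\frac12(W-\scal)|_\sigma\,r+o(r)$, uniformly along $\sigma$.
\end{proof}

\begin{prop}\label{super}
For any $b\in\cC^{k-1,\alpha}(\bint)$, problem \eqref{int}--\eqref{bd} has a
supersolution $\varphi_+$, constant near infinity, which lies above every
subsolution of \eqref{int}--\eqref{bd} tending to $1$.
\end{prop}

\begin{proof}
By \eqref{cov}, we may assume that Lemma \ref{gauge}(2) holds near each
component of type (b). Put $x=c_\sigma r$ there. Near each remaining
component, choose a smooth defining function $x$ such that
$\max\{0,-\hH/m\}<\partial_Nx<c$ on that component.

Let $G$ solve $G''=-\frac n2G^{n-1}$ with $G(0)=0$ and $G'(0)=1$. This is the
profile (5.2) of \cite{G}, written in the variable $v$. We have $G'^2=1-G^n$,
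so $2GG''-nG'^2=-n$. The function $G$ is increasing and concave until a time
$T>1$ at which $G=1$ and $G'=0$. Extend it by $1$ after $T$. For
$0<s\le d<1$, with $d$ small, put
\[
v_s=d\,G\Bigl(\frac{\theta x+s}d\Bigr),\qquad\theta=1+s^{5/2},
\]
near $\bint$, and $v_s=d$ elsewhere.

Where $v_s$ is constant, $\cF(v_s)=-\hscal+O(d^2)>0$. On
$\{\theta x+s\le Td\}$,
\[
\cF(v_s)=nm\bigl(c^2-\theta^2|\nabla x|^2\bigr)+2m\theta G'v_s\Delta x
  +\scal\,v_s^2-Av_s^{2n}.
\]
In case (a), the first term is bounded below by a positive constant as
$d\to0$, and the others are $O(d)$. In case (b), concavity gives
$x+s\le Tv_s$. The first term is then at least $-Cv_s^{5/2}$, and the second
is $o(v_s^2)$. Hence $\cF(v_s)\ge(\scal-o(1))v_s^2$, uniformly as $d\to0$. We
can therefore fix $d$ so that $\cF(v_s)>0$ on $M$ for all $s\le d$.

On $\bint$, the function $v_s$ is a constant at most $s$, and
$G'(s/d)=1-O(s^n)$. With $\Phi_s=v_s^{-(n-2)/2}$, formula \eqref{B} gives
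\[
v_s^n\bigl(b-\cB(\Phi_s)\bigr)=m\theta G'(s/d)\,\partial_Nx+\hH-Hv_s+bv_s^n .
\]
In case (a), this tends to $m\partial_Nx+\hH>0$ as $s\to0$. In case (b), it is
at least $mc_\sigma s^{5/2}-O(s^n)$, and $n\ge3$. So there is $s_0$ such that
$\cB(\Phi_s)<b$ for all $s\le s_0$. Set $\varphi_+=\Phi_{s_0}$.

Let $\psi$ be a subsolution tending to $1$. If
$\max_{\bint}\psi>\varphi_+|_{\bint}$, choose $s<s_0$ with
$\Phi_s|_{\bint}=\max_{\bint}\psi$. At a point of contact, Lemma \ref{comp}
gives $b\le\cB(\psi)\le\cB(\Phi_s)<b$, which is impossible. So
$\psi\le\varphi_+$ on $\bint$, and hence on $M$.
\end{proof}

\subsection{The existence theorem}

The two constructions give the following result, which contains Theorem
\ref{main}.

\begin{theorem}\label{general}
Suppose that $b\le w$ and that each component of $\bint$ satisfies (a) or (b).
Let $Z$ be defined by \eqref{Z}.
\begin{enumerate}
\item If $Z=\emptyset$, then \eqref{int}--\eqref{bd} has a solution
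$\varphi\in\cC^{k,\alpha}_0$, and all solutions lie between two positive
constants. If moreover $\scal-\hscal$ and $A$ belong to
$\cC^{k-2,\alpha}_\delta$ with $0\le\delta<n$, then
$\varphi-1\in\cC^{k,\alpha}_\delta$.
\item In general there is a bounded positive function
$\varphi\in\cC^{k,\alpha}_{\rm loc}(M\setminus Z)$, tending to $1$, which
satisfies \eqref{int}--\eqref{bd} outside $Z$. If a solution exists, then
$\varphi$ extends to the largest one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The function $w-b$ is positive on the compact set $\supp b^+$. So
$b\le\max\{0,w-\eta\}$ on $\bint$ for some $\eta>0$. By Proposition
\ref{slope}, $\cB(\varphi_t)>b$ for every constant $0<t\le t_0$. Thus
$\varphi_{t_0}$ is a subsolution, and it lies below the supersolution
$\varphi_+$ of Proposition \ref{super}. Existence and decay follow from
Proposition \ref{known}(1) and Lemma \ref{infty}.

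Let $\psi$ be any solution and $t=\min_{\bint}\psi$. If $t\le t_0$, Lemma
\ref{comp} gives $b<\cB(\varphi_t)\le\cB(\psi)=b$ at a minimum point. Hence
$t>t_0$ and $\varphi_{t_0}\le\psi\le\varphi_+$.

(2) For $j\ge1$, let $(P_j)$ be the problem with $b$ replaced by $b-1/j$. Let
$\varphi_+$ be given by Proposition \ref{super} for $(P_1)$. It is a
supersolution of every $(P_j)$, and it lies above every subsolution of $(P_j)$
tending to $1$. By (1) and the monotonicity method, $(P_j)$ has a largest
solution $\varphi^{(j)}$, which lies above all these subsolutions. Since
$\varphi^{(j+1)}$ is one of them, the sequence decreases to a limit $\varphi$.

Let $z\in\bint\setminus Z$. Choose a smooth function $\chi\ge0$ on $\bint$
with $\chi(z)=1$ and $\supp\chi\cap Z=\emptyset$; if $Z=\bint$, take $\chi=0$.
For some $\eta>0$ we have $b\le\max\{0,w-\eta\}$ on $\supp\chi$. By
Proposition \ref{slope}, we can fix $t>0$ so that
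\[
\cB(\varphi_{t\chi+s})>b\quad\text{on }\supp\chi,
\qquad\text{for all constants }0<s\le t .
\]
Given $j$, choose $s\le t$ so small that $\cB(\varphi_s)>w-1/j\ge b-1/j$ on
$\bint$. The functions $\varphi_{t\chi+s}$ and $\varphi_s$ agree on
$\bint\setminus\supp\chi$, so Lemma \ref{comp} gives
$\cB(\varphi_{t\chi+s})\ge\cB(\varphi_s)$ there. Thus $\varphi_{t\chi+s}$ is a
subsolution of $(P_j)$. By \eqref{lower},
\[
\varphi^{(j)}\ge\zeta+\zeta_{t\chi}\ \text{ on }\Omega,\qquad
\varphi^{(j)}\ge\rho_0/2\ \text{ on }M\setminus\Omega .
\]
These bounds do not depend on $j$. The continuous function
$\zeta+\zeta_{t\chi}$ is positive at $z$ and on $\Omega\setminus\bint$.

So on each compact subset of $M\setminus Z$, and near infinity, the
$\varphi^{(j)}$ lie between two positive constants. The local $W^{2,q}$ and
Schauder estimates for the Neumann problem bound them in
$\cC^{k,\alpha}_{\rm loc}(M\setminus Z)$. Hence $\varphi$ satisfies the
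equations outside $Z$, and $\varphi\to1$ by Lemma \ref{infty}.

Finally, any solution $\psi$ is a subsolution of every $(P_j)$. Then
$\varphi^{(j)}\ge\psi$, the estimates hold on all of $M$, and $\varphi\ge\psi$
is a solution.
\end{proof}

For $A=b=0$, this extends the existence of conformal metrics with prescribed
scalar and mean curvature in \cite[Theorem 1.1]{G} from $\hH\ge0$ to
conditions (a) and (b). On compact manifolds, the strict inequality (a) is the
condition $\mathfrak D_n<1$ of Cruz-Bl\'azquez, Malchiodi and Ruiz \cite{CMR}.

\subsection{Counterexamples in the case $\epsilon\tau\le-1$}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Put $t=-\epsilon\tau\ge1$. Change $\gbar$ conformally by Lemma \ref{gauge}(1)
if $t>1$, and by Lemma \ref{gauge}(2) if $t=1$. We compute in this metric,
which does not depend on $d$. By \eqref{cov}, a solution gives a function
$v>0$ on $[0,d)\times\sigma$ which tends to $0$ at $\{d\}\times\sigma$ and
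satisfies
\[
2mv\Delta v+\scal\,v^2\ge nm(|\nabla v|^2-1),\qquad
\partial_Nv=t-\tfrac1mbv^n\ge t .
\]
The function $v-tr$ is positive on $\{0\}\times\sigma$ and negative near
$\{d\}\times\sigma$, so it attains a positive maximum. Its gradient vanishes
at the maximum point. For a boundary point this follows from
$\partial_N(v-tr)\ge0$. At the maximum we thus have $v>tr$, $|\nabla v|=t$ and
$\Delta v\le t\Delta r$, whence
\[
2mtv\Delta r+\scal\,v^2\ge nm(t^2-1).
\]
If $t=1$, then $\Delta r=o(v)$ as $d\to0$, and the left side is negative. If
$t>1$, the left side is at most $m^2t^2(\Delta r)^2/|\scal|=O(d^2)$. Both
cases are impossible for small $d$.
\end{proof}

\subsection{A counterexample with a single radial point}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
We construct a family of supersolutions which forces any solution to vanish at
the radial point. Put $\gamma=7/4$, so that $p/2<\gamma<2<p$. Let $F$ solve
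\[
F'=\sqrt{1-F^\gamma+F^p},\qquad F(0)=0 .
\]
Then $F'$ is bounded below by a positive constant, and $F$ blows up at a
finite time $\ell$. Also $F\in\cC^2([0,\ell))$, with
$F''=-\frac\gamma2F^{\gamma-1}+\frac p2F^{p-1}$. Take
\[
\overline M=[0,\ell+1]\times(\mathbb R/2\pi\mathbb Z)^m,\qquad
\gbar=dx^2+\sum_{j=1}^m dy_j^2,\qquad\rho=\ell+1-x,
\]
and $g=\rho^{-2}\gbar$. By \eqref{cov}, we may do all computations in the flat
metric $\gbar$.

\smallskip
\emph{The tensor.} Let $f=\sum_j(1-\cos y_j)$, so that $\Delta f=m-f$ and
$|\nabla f|^2=2f+O(f^2)$. With $k_j(x)=x+(-1)^jx^2/2$ and $y_{m+1}=y_1$, set
\begin{multline*}
P=\sum_{j=1}^m\Bigl[k_j\cos y_j\,(dy_{j+1}^2-dx^2)
 +k_j'\sin y_j\,(dx\otimes dy_j+dy_j\otimes dx)\\
 +k_j''(1-\cos y_j)(dy_{j+1}^2-dy_j^2)\Bigr].
\end{multline*}
The $j$th summand is trace-free and depends only on $x$ and $y_j$. The $x$ and
$y_j$ components of its divergence are $-k_j'\cos y_j+k_j'\cos y_j$ and
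$k_j''\sin y_j-k_j''\sin y_j$, and the others vanish trivially. So for small
$\eta>0$,
\[
\overline L=-\epsilon\Bigl(dx^2-\frac1m\sum_jdy_j^2+\eta P\Bigr)
\]
is a TT-tensor for $\gbar$. Then $L=\rho^{n-2}\overline L$ is a TT-tensor for
$g$, with $|L|_g=O(\rho^n)$.

On $\{x=0\}$ we have $P_{xx}=0$. Hence $b=1$, and the radial points are the
zeros of $P$. The diagonal entries of $P$ vanish there only if
$(-1)^j(1-\cos y_j)$ is independent of $j$, which forces $y=0$. Since $P$ does
vanish at the origin, this is the only radial point.

\smallskip
\emph{An approximate solution.} From now on, constants are independent of
$\eta$. Put
\[
V=x+\eta\Bigl(\frac23f-\frac{n+2}6x^2\Delta f\Bigr),\qquad
e=\eta x^2+\eta^2f^2 .
\]
For small $\eta$ we have $V\ge\frac12(x+\eta f)$, and so
$e\le C\eta^{1/4}V^\gamma$. We also have $P_{xx}=-x\Delta f+O(x^2)$ and
$|P|^2=2|\nabla f|^2+O(x^2+f^2)$. Hence, on $\overline M$,
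\begin{align*}
|\overline L|^2&=\tfrac nm(1-2\eta x\Delta f)+2\eta^2|\nabla f|^2+O(e),\\
|\nabla V|^2&=1-\tfrac{2(n+2)}3\eta x\Delta f
   +\tfrac49\eta^2|\nabla f|^2+O(e),\\
\Delta V&=-\tfrac n3\eta\Delta f+O(\eta x^2).
\end{align*}
In $E_0=\frac nm|\nabla V|^2-2V\Delta V-|\overline L|^2$ the terms in
$\eta x\Delta f$ cancel, and
\[
E_0=\Bigl(\frac{8n}{9m}-4+\frac{4nm}9\Bigr)\eta^2f+O(e).
\]
The coefficient is zero for $n=3$ and positive for $n\ge4$. Therefore
\begin{equation}\label{V}
E_0\ge-C\eta^{1/4}V^\gamma,\qquad
\Delta V\le C(\eta f+\eta x^2)\le C\eta^{1/4}V^{\gamma-1}.
\end{equation}

\smallskip
\emph{The supersolutions.} Let $U=F(V)$ on $D=\{V<\ell\}$, which is relatively
compact in $M$. We have $F'(V)=1+O(V^\gamma)$ near $V=0$, and
$F'(V)\le U^{p-1}$ when $U\ge1$. It follows that $V\le CU$ and
\[
|UF'(V)-V|\le C(U^\gamma+U^p),\qquad
F'(V)V^{\gamma-1}\le C(U^{\gamma-1}+U^{p-1}).
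\]
Use \eqref{V} together with $|\nabla V|^2=1+O(\eta)$ and $\Delta V=O(\eta)$.
For small $\eta$ we get
\begin{align*}
\cE(U)&=E_0+|\nabla V|^2\bigl[(\gamma-\tfrac p2)U^\gamma-\tfrac p2U^p\bigr]
  +nmU^p-2(UF'(V)-V)\Delta V\\
&\ge(\gamma-\tfrac p2)U^\gamma+(nm-\tfrac p2)U^p
  -C\eta^{1/4}(U^\gamma+U^p)\ \ge\ 0,\\
\Delta U&=F''(V)|\nabla V|^2+F'(V)\Delta V\\
&\le-\tfrac\gamma2U^{\gamma-1}+\tfrac p2U^{p-1}
  +C\eta^{1/4}(U^{\gamma-1}+U^{p-1})\ \le\ pU^{p-1}.
\end{align*}
For $s>0$ we have $(U+s)^p-U^p>psU^{p-1}$. Since $nm>2$,
\begin{equation}\label{family}
\cE(U+s)=\cE(U)-2s\Delta U+nm\bigl((U+s)^p-U^p\bigr)>0 .
\end{equation}
On $\{x=0\}$ we have $U\le1$ for small $\eta$, and so
$\partial_xU=F'(V)\le1$.

\smallskip
\emph{Conclusion.} A solution of \eqref{Lich} gives $u>0$ with $\cE(u)=0$ and
$\partial_xu=1+m\epsilon\tau u^{n/m}\ge1$ on $\{x=0\}$. The function $U$
vanishes at the origin and tends to infinity as $V\to\ell$. So $u-U$ attains a
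maximum $s>0$ in $D$. As $\partial_x(u-U)\ge0$ on $\{x=0\}$, the gradient of
$u-U$ vanishes at the maximum point, even if that point is on the boundary.
There $u=U+s$, $\nabla u=\nabla U$ and $\Delta u\le\Delta U$. Thus
$0=\cE(u)\ge\cE(U+s)$, which contradicts \eqref{family}.
\end{proof}

\section{Construction of nowhere radial TT-tensors}

In this section $\gbar$ is smooth and $0<\delta<n$. For a $1$-form $\psi$, let
$\mathbb L\psi$ be the trace-free part of $\mathcal L_{\psi^\sharp}g$. By
\cite[Theorems 6.8 and 6.9]{G}, which build on \cite{Lee}, the map
$\mathcal P\psi=(\divg\mathbb L\psi,\ \mathbb L\psi(\nu,\cdot))$ gives
isomorphisms
\[
\cC^{k,\alpha}_\delta\to\cC^{k-2,\alpha}_\delta\times\cC^{k-1,\alpha}(\bint),
\qquad W^{2,q}_0\to L^q\times W^{1-\frac1q,q}(\bint)
\]
for $1<q<\infty$. In particular, $L(\nu,\cdot)$ can be prescribed freely among
the TT-tensors in $\cC^{k-1,\alpha}_\delta$. We also need some control of the
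tangential components.

Let $E$ be the bundle over $\bint$ of trace-free symmetric tensors $P$ on $TM$
with $P_{\nu\nu}=0$. The tensor $L^\circ$ of \eqref{decomp} is a section
of $E$.

\begin{lemma}\label{span}
There are TT-tensors $P_1,\dots,P_J\in\cC^{k-1,\alpha}_\delta$ whose
restrictions to $\bint$ are sections of $E$ spanning every fibre.
\end{lemma}

\begin{proof}
Fix $z\in\bint$. Consider the TT-tensors $P\in\cC^{k-1,\alpha}_\delta$ with
$P_{\nu\nu}\equiv0$, and let $E'\subset E_z$ be the subspace of their values
at $z$. By compactness of $\bint$, it is enough to show that $E'=E_z$. Since
$P(\nu,\cdot)$ can be any tangential $1$-form, we need only show that
$T(z)\in E'$ for every smooth trace-free symmetric tensor $T$ tangent
to $\bint$.

Extend $T$ by parallel transport along the normal geodesics, so that
$T(\nabla r,\cdot)=0$. Let $\chi$ be a cutoff function on $\mathbb R$ with
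$\chi(0)=1$, and put $T_d=\chi(r/d)T$. Then
$\divg T_d=\chi(r/d)\divg T$, which tends to $0$ in $L^q$ as $d\to0$. Let
$\psi_d\in\cC^{k,\alpha}_\delta$ solve $\mathcal P\psi_d=(-\divg T_d,0)$.

For $q>\max\{n,m/\delta\}$ we have $\cC^{k,\alpha}_\delta\subset W^{2,q}_0$.
Hence $\psi_d\to0$ in $W^{2,q}_0$, and so in $\cC^1$ near $\bint$. The
TT-tensors $T_d+\mathbb L\psi_d$ have vanishing normal components, and their
values at $z$ converge to $T(z)$. As $E'$ is finite-dimensional,
$T(z)\in E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The condition that $L^\circ$ vanish nowhere is open, because $\bint$ is
compact. Given $L$, put $L_t=L+\sum_jt_jP_j$ for $t\in\mathbb R^J$. These
TT-tensors all have the same component $L_{\nu\nu}$. By Lemma \ref{span} and
the implicit function theorem,
\[
\{(z,t)\in\bint\times\mathbb R^J:\ L_t^\circ(z)=0\}
\]
is a $\cC^1$ submanifold of dimension $J+n-1-\operatorname{rank}E$. For
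$n\ge3$ we have $\operatorname{rank}E=\frac12n(n+1)-2>n-1$, so this dimension
is less than $J$. The projection of the submanifold to $\mathbb R^J$ therefore
has measure zero, and $L_t$ is nowhere radial for almost every $t$.
\end{proof}

\end{document}
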